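\documentclass[10pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}[1]{\mathsf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mcsp}{\textnormal{\textsc{MinCSP}}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\dist}{dist}

\title{Parameterized Complexity Classification for\\ All Binary Interval Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\mcsp(\Gamma)$ asks for an assignment that violates at most $k$ of the given constraints over a language $\Gamma$. Dabrowski, Jonsson, Ordyniak, Osipov, Pilipczuk and Sharma determined its parameterized complexity when $\Gamma$ consists of some of the 13 basic relations of Allen's interval algebra. We extend their dichotomy to the whole algebra. For every set $\Gamma$ of the 8192 unions of basic relations, $\mcsp(\Gamma)$ is in FPT or W[1]-hard, and an explicit criterion tells which. The proof uses no computer enumeration. The new tractable cases follow from one algorithm for constraints on two nested linear orders. We also determine which languages containing the relation ``meets'' admit a constant-factor fpt-approximation. For this we give a constant-factor fpt-approximation for \textsc{Directed Symmetric Multicut} with disjunctive requests.
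\end{abstract}

\section{Introduction}

\textbf{Background.}
Allen's interval algebra~\cite{Allen} describes the relative position of two intervals by one of 13 basic relations, which form a set $\A$. Incomplete information is expressed by unions of basic relations, which form the set $2^{\A}$. Krokhin, Jeavons and Jonsson~\cite{KJJ} showed that the satisfiability problem for $\Gamma\subseteq 2^{\A}$ is in P if $\Gamma$ lies in one of eighteen subalgebras, and NP-complete otherwise. For an inconsistent instance, the next question is whether removing a few constraints repairs it. This is $\mcsp(\Gamma)$, parameterized by the number $k$ of removed constraints.

Dabrowski et al.~\cite{DJOOPS} classified $\mcsp(\Gamma)$ for $\Gamma\subseteq\A$. It is in FPT if $\Gamma\subseteq\{\R m,\R p\}$ or $\Gamma\subseteq\{r_1,r_2,\equiv\}$ with $r_1\in\{\R s,\R f\}$ and $r_2\in\{\R p,\R o,\R d\}$, and it is W[1]-hard otherwise. They left unions open, noting that these can express \textsc{Directed Symmetric Multicut}. Osipov, Pilipczuk and Wahlstr\"om~\cite{OPW} later proved that problem W[1]-hard, classified $\mcsp$ over the point algebra, and proposed the binary interval relations as a next target. Dichotomies are also known for Boolean languages~\cite{KKPW}, equality languages~\cite{OW} and binary disjunctive temporal languages~\cite{DTP}. To our knowledge, the classification for $2^{\A}$ has remained open.

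\smallskip\noindent\textbf{Our contributions.}
We prove an FPT versus W[1]-hard dichotomy for all $\Gamma\subseteq2^{\A}$ (Theorem~\ref{thm:main}). One of the eighteen subalgebras is trivial, and ten behave like the point algebra. Six behave like pairs of numbers in which second coordinates are compared only when first coordinates are equal; we call such languages \emph{two-level}. The last is the ORD-Horn class of Nebel and B\"urckert~\cite{NB}. Most of the work concerns these last seven subalgebras.

\smallskip\noindent\textbf{Intractability results.}
We show that an ORD-Horn language outside the other seventeen subalgebras can constrain left and right endpoints independently. Any relation that really couples the two sides then gives a reduction from \textsc{Multicolored Biclique} or \textsc{Hitting Set}. The biclique reductions use the series-parallel graph of~\cite{DJOOPS} and the pairing idea of Marx and Razgon~\cite{MR}. The treatment of disequalities and the reductions from \textsc{Hitting Set} adapt ideas of Osipov and Wahlstr\"om~\cite{OW}.

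\smallskip\noindent\textbf{Tractability results.}
Our algorithm for two-level languages covers both the mixed feedback arc set problem of~\cite{DJOOPS} and the problem $\mcsp(<,=,\neq)$ of~\cite{OPW}. Like those papers, we use iterative compression and then the flow-augmentation results of Kim et al.~\cite{KKPW}. The new step is to arrange the possible positions of a variable in a tree whose median operation preserves every constraint. This allows $\le$ on one level together with $\neq$ on the other.

\smallskip\noindent\textbf{Approximation results.}
Dabrowski et al.\ also asked which $\Gamma\subseteq 2^{\A}$ admit a constant-factor fpt-approximation. We answer this for all $\Gamma$ containing $\R m$, and so for all $\Gamma\supseteq\A$ (Theorem~\ref{thm:approx}). The algorithm handles a common generalization of \textsc{Directed Symmetric Multicut} and undirected \textsc{Disjunctive Multicut}, which were approximated in~\cite{ERW} and~\cite{OW}, respectively.

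\smallskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} states the dichotomy and derives it from three main lemmas. Section~\ref{sec:ties} studies the structure of ORD-Horn languages, and Sections~\ref{sec:fpt} and~\ref{sec:hard} prove the three lemmas. Section~\ref{sec:approx} treats approximation, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parameterized Complexity and Constraint Satisfaction}

We use standard notions of parameterized complexity~\cite{Cygan}. As in~\cite{OW}, an instance is a multiset of constraints. The \emph{cost} of an assignment is the number of constraints it violates, and $\mcsp(\Gamma)$ asks whether some assignment has cost at most the parameter $k$. A constraint is made \emph{crisp} by repeating it more often than the budget allows; other constraints are \emph{soft}. Crisp constraints may use any relation obtained from $\Gamma$ by converse $r^{-1}$, intersection and composition, where $(r\circ r')(x,y)$ means $\exists z\,(r(x,z)\wedge r'(z,y))$.

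Without loss of generality, languages of binary relations are closed under converse and omit the empty relation, and each constraint has two distinct variables. The excluded constraints have constant cost.

Let $\Sigma=\{<,=,>\}$ be the set of \emph{signs}, and let $\sg(a,b)$ be the sign that holds between $a$ and $b$. The signs $<$ and $>$ are \emph{strict}. A \emph{point relation} is a nonempty subset of $\Sigma$, viewed as a relation on $\Q$. A set of point relations has a \emph{conflict} if it contains $\neq$ and at least one of $\le,\ge$. For $x,y\in\Q^2$ we write $x<_iy$ for $x_i<y_i$, and likewise for other point relations.

\begin{theorem}[\cite{OPW}]\label{thm:point}
For a set $\Pi$ of point relations, $\mcsp(\Pi)$ is W[1]-hard if $\Pi$ has a conflict, and in FPT otherwise.
\end{theorem}

A Boolean relation is \emph{bijunctive} if it has a 2-CNF definition or, equivalently, is closed under coordinatewise majority. Its \emph{Gaifman graph} joins two arguments if some pair of values never occurs on them.

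\begin{theorem}[{\cite[Theorem 1.2 and the subsequent remarks]{KKPW}}]\label{thm:boolean}
Boolean $\mcsp$ is in FPT, parameterized by $k$ plus the maximum arity, when every relation is bijunctive and has no induced $2K_2$ in its Gaifman graph.
\end{theorem}

By self-reduction, both algorithms can return an assignment.

\subsection{Interval Relations}

An interval is a pair $x=[x^-,x^+]$ of rationals with $x^-<x^+$. The basic relations $\R p$ and $\R m$ mean $x^+<y^-$ and $x^+=y^-$, and their converses are $\R{pi}$ and $\R{mi}$. In the other nine basic relations the interiors intersect. We identify these nine with the \emph{cells} $(\sigma,\tau)=(\sg(x^-,y^-),\sg(x^+,y^+))$:
\[
\begin{array}{c|ccc}
\sigma\backslash\tau & < & = & >\\\hline
< & \R o & \R{fi} & \R{di}\\
= & \R s & \equiv & \R{si}\\
> & \R d & \R f & \R{oi}
\end{array}
\]
We view $r\in2^{\A}$ as a set of basic relations. Its \emph{grid} $G_r\subseteq\Sigma^2$ is the set of its cells. A set $G$ of cells is also a binary relation on $\Q^2$, and $\pi_1(G),\pi_2(G)\subseteq\Sigma$ denote its projections. Put $I_r=\{\tau:(=,\tau)\in G_r\}$.

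A relation is \emph{remote} if it is contained in $\{\R p,\R m\}$ or in $\{\R{pi},\R{mi}\}$, and \emph{central} otherwise. The \emph{ORD-Horn class} $\HH$ consists of the remote relations and the central relations $r$ with the following properties.
\begin{itemize}
\item[(H1)] Each of $r,r^{-1}$ contains $\R o$ if it contains $\R p$ or $\R m$.
\item[(H2)] If $\sigma\in\pi_1(G_r)$ and $\tau\in\pi_2(G_r)$ are strict, then $(\sigma,\tau)\in G_r$.
\end{itemize}
Write $[B\Rightarrow b]$ for the class of all $r$ such that each of $r,r^{-1}$ contains $b$ if it contains a member of $B$. Define
\begin{gather*}
\mathcal S_b=[\R{p,m,o,fi,di}\Rightarrow b]\quad(b\in\{\R p,\R o,\R{di}\}),\qquad
\mathcal E^*=[\R{p,m,o,d}\Rightarrow\R s]\cap[\R f\Rightarrow{\equiv}],\\
\A_1=[\R{p,m,o,fi,di}\Rightarrow\R{si}],\qquad
\A_2=[\R{p,m,o,fi,di}\Rightarrow\R s],\\
\A_3=[\R{p,m,o,d,f}\Rightarrow\R s],\qquad
\A_4=[\R{p,m,o,d,fi}\Rightarrow\R s].
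\end{gather*}
Let $\A_\equiv$ be the class of relations containing $\equiv$. The \emph{mirror image} of a language is its image under $[a,b]\mapsto[-b,-a]$. Mirroring exchanges left and right endpoints and does not change the complexity.

\begin{theorem}[\cite{KJJ}]\label{thm:kjj}
Satisfiability for $\Gamma\subseteq2^{\A}$ is NP-complete unless $\Gamma$ is contained in one of the following eighteen classes: $\A_\equiv$, $\HH$, the eight classes displayed above, and the mirror images of these eight.
\end{theorem}

We call $\Gamma\subseteq\HH$ \emph{proper} if it is contained in none of the other seventeen classes.

\section{Classification Result}\label{sec:class}

We go through the classes of Theorem~\ref{thm:kjj}, starting with those that collapse to points. The two translations below reflect the structure behind the known satisfiability algorithms for these classes; see~\cite{KJJ} and its references.

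\begin{lemma}\label{lem:one}
If $\Gamma$ is contained in $\A_1$, $\A_2$, $\A_3$, $\A_4$ or $\mathcal E^*$, then replacing every relation $r$ by the point relation $I_r$ preserves the minimum cost of every instance.
\end{lemma}
\begin{proof}
Given a point assignment, make its values positive and replace each value $t$ by $[0,t]$. Given an interval assignment, replace each interval by its rank in the lexicographic order of $(-x^-,x^+)$, $(x^-,x^+)$, $(x^+,-x^-)$, $(x^+,x^-)$ or $x^+$, respectively. The implications defining each class say that satisfied constraints stay satisfied.
\end{proof}

For $O\subseteq\{<,>\}$ and $I\subseteq\Sigma$, the \emph{two-level relation} $(O,I)$ holds for $x,y\in\Q^2$ if $\sg(x_1,y_1)\in O$, or if $x_1=y_1$ and $\sg(x_2,y_2)\in I$. Its \emph{inner relation} is $I$. Its \emph{outer relation} is $O\cup\{=\}$ if $I\ne\emptyset$, and $O$ otherwise. For $\Gamma\subseteq\mathcal S_b$ let $\Lambda_b(\Gamma)=\{(O_r,I_r):r\in\Gamma\}$, where $O_r$ contains $<$ exactly when $b\in r$, and contains $>$ exactly when $b\in r^{-1}$.

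\begin{lemma}\label{lem:translate}
If $\Gamma\subseteq\mathcal S_b$, then replacing every $r$ by $(O_r,I_r)$ preserves the minimum cost of every instance.
\end{lemma}
\begin{proof}
The map $x\mapsto(x^-,x^+)$ preserves satisfied constraints by the definition of $\mathcal S_b$. Conversely, we may assume that a two-level assignment has values $(i,j)\in\{1,\dots,n\}^2$. Send $(i,j)$ to $[i,\,h(i)+j/(n+1)]$, where $h(i)$ is $i$, $n+i$ or $2n-i$ for $b=\R p,\R o,\R{di}$, respectively. Two points with $i<i'$ become intervals in relation $b$. Two points with $i=i'$ become intervals in the cell $(=,\sg(j,j'))$.
\end{proof}

\begin{definition}\label{def:two}
A two-level language is \emph{flat} if one of the following conditions holds for all its relations:
\[
\text{(F1) } I=\emptyset\text{ or }{=}\in I;\qquad
\text{(F2) } I\setminus\{=\}\subseteq O;\qquad
\text{(F3) } I\setminus\{=\}\subseteq O^{-1}.
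\]
It is \emph{coherent} if all its relations with $I\neq\emptyset$ satisfy $O\subseteq I$, or all of them satisfy $O^{-1}\subseteq I$. It is \emph{tame} if
\begin{itemize}
\item it is flat and the point relations $O\cup(I\cap\{=\})$ have no conflict, or
\item it is coherent and neither its outer relations nor its inner relations have a conflict.
\end{itemize}
\end{definition}

\begin{lemma}[Two-level languages]\label{lem:two}
For a two-level language $\Lambda$, $\mcsp(\Lambda)$ is in FPT if $\Lambda$ is tame, and W[1]-hard otherwise.
\end{lemma}

For $\Gamma\subseteq\HH$, the criterion depends on which endpoints can be forced to coincide. We call left endpoints \emph{side 1} and right endpoints \emph{side 2}.
\begin{itemize}
\item $\Gamma$ is \emph{glued} if it is contained in neither $[\R m\Rightarrow\R p]$ nor $[\R m\Rightarrow\R o]$.
\item Side 1 is \emph{loose} if $\Gamma$ is not glued and is contained in $[\R s\Rightarrow\R o]$ or in $[\R s\Rightarrow\R d]$.
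\item Side 2 is \emph{loose} if $\Gamma$ is not glued and is contained in $[\R f\Rightarrow\R{oi}]$ or in $[\R f\Rightarrow\R d]$.
\end{itemize}
A side that is not loose is \emph{rigid}. For a rigid side $i$ put $F_i=\Sigma$ and $N_i=\{=\}$. For a loose side put $F_i=N_i=\{<,>\}$. Let $F=F_1\times F_2$. Put $F_0=\Sigma$ if $\Gamma$ is glued, and $F_0=\{<,>\}$ otherwise.

We associate point constraints, called \emph{atoms}, with a constraint $r(x,y)$. Let $\alpha_r$ be the set of signs in $F_0$ that $r$ contains under the correspondence $\R p\mapsto{<}$, $\R m\mapsto{=}$, $\R o\mapsto{>}$. If $\emptyset\ne\alpha_r\ne F_0$, then $x^+\,\alpha_r\,y^-$ is a \emph{cross atom}. The same rule applied to $r^{-1}(y,x)$ may give a second cross atom. If $G_r\cap F=\rho\times F_2$ with $\emptyset\ne\rho\ne F_1$, then $x^-\,\rho\,y^-$ is a \emph{side-1 atom}. If $G_r\cap F=F_1\times\rho$ with $\emptyset\ne\rho\ne F_2$, then $x^+\,\rho\,y^+$ is a \emph{side-2 atom}.

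\begin{definition}\label{def:horn}
A language $\Gamma\subseteq\HH$ is \emph{separable} if the following hold.
\begin{itemize}
\item[(S1)] For every central $r\in\Gamma$, the set $G_r\cap F$ is $\rho\times F_2$ or $F_1\times\rho$ for some nonempty $\rho$.
\item[(S2)] If $r\in\Gamma$ contains $\equiv$, then $N_1\times N_2\subseteq G_r$.
\item[(S3)] If $\Gamma$ is glued, then the point relations of all its atoms together have no conflict. Otherwise, neither the side-1 atoms nor the side-2 atoms have a conflict.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:hornfpt}
If $\Gamma\subseteq\HH$ is separable, then $\mcsp(\Gamma)$ is in FPT.
\end{lemma}

\begin{lemma}\label{lem:hornhard}
If $\Gamma\subseteq\HH$ is proper and not separable, then $\mcsp(\Gamma)$ is W[1]-hard.
\end{lemma}

Lemmas~\ref{lem:two}, \ref{lem:hornfpt} and~\ref{lem:hornhard} are proved in Sections~\ref{sec:fpt} and~\ref{sec:hard}. They give the main result.

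\begin{theorem}[Full classification]\label{thm:main}
Let $\Gamma\subseteq2^{\A}$. Then $\mcsp(\Gamma)$ is in FPT if $\Gamma$ or its mirror image satisfies one of the following conditions, and W[1]-hard otherwise.
\begin{enumerate}
\item $\Gamma\subseteq\A_\equiv$.
\item $\Gamma$ is contained in $\A_1$, $\A_2$, $\A_3$, $\A_4$ or $\mathcal E^*$, and $\{I_r:r\in\Gamma\}$ has no conflict.
\item $\Gamma\subseteq\mathcal S_b$ for some $b\in\{\R p,\R o,\R{di}\}$, and $\Lambda_b(\Gamma)$ is tame.
\item $\Gamma\subseteq\HH$, and $\Gamma$ is separable.
\end{enumerate}
\end{theorem}
\begin{proof}
In case 1 a constant assignment has cost zero. Case 2 is in FPT by Lemma~\ref{lem:one} and Theorem~\ref{thm:point}, case 3 by Lemmas~\ref{lem:translate} and~\ref{lem:two}, and case 4 by Lemma~\ref{lem:hornfpt}.

Suppose no condition holds. If $\Gamma$ or its mirror image lies in a class named in case 2 or 3, then the same results give W[1]-hardness. Otherwise, if $\Gamma\subseteq\HH$, then $\Gamma$ is proper and Lemma~\ref{lem:hornhard} applies. In the remaining case the problem is NP-hard for $k=0$ by Theorem~\ref{thm:kjj}, and hence W[1]-hard.
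\end{proof}

For example, the language $\{\R s,\R p,\equiv\}$ of~\cite{DJOOPS} stays in FPT when both $x\not\equiv y$ and $x^-\le y^-$ are added, by case 3. Case 4 covers the language consisting of
\[
\R p,\quad x^-\le y^-,\quad x^-<y^-,\quad x^+=y^+,\quad x^+\ne y^+,\quad x^+<y^+,\quad (x^-<y^+\wedge y^-<x^+).
\]
Adding $\R m$ to this language makes it W[1]-hard.

\section{Ties Between Endpoints}\label{sec:ties}

If $\Gamma\subseteq\HH$ is not glued, then some ties in an assignment can be broken by the following steps, applied in order. Each change uses its own $\varepsilon>0$, small enough to preserve all strict inequalities.
\begin{itemize}
\item[(B1)] Add $\varepsilon$ to all left endpoints if $\Gamma\subseteq[\R m\Rightarrow\R p]$, and subtract it otherwise.
\item[(B2)] If side 1 is loose, replace each $x^-$ by $x^-\pm\varepsilon x^+$, using $+$ exactly when $\Gamma\subseteq[\R s\Rightarrow\R o]$. Then, if side 2 is loose, replace each $x^+$ by $x^+\pm\varepsilon x^-$, using $+$ exactly when $\Gamma\subseteq[\R f\Rightarrow\R{oi}]$.
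\item[(B3)] On each loose side, add $j\varepsilon$ to the endpoint of the $j$th variable.
\end{itemize}
Steps (B1) and (B2) change basic relations only along implications that $\Gamma$ obeys, so they preserve satisfied constraints. Step (B3) only changes $\equiv$ into a cell of $N_1\times N_2$, so it preserves satisfied constraints if (S2) holds.

\subsection{Separable Languages}

\begin{lemma}[Atoms]\label{lem:atoms}
Let $\Gamma\subseteq\HH$ satisfy (S1) and (S2), and let $\I$ be an instance over $\Gamma$. Let $\I'$ consist of the atoms of all constraints of $\I$, as soft constraints, and the crisp constraints $x^-<x^+$. Then $\I$ and $\I'$ have the same minimum cost.
\end{lemma}
\begin{proof}
Call an assignment \emph{generic} if $\sg(x^+,y^-)\in F_0$, $\sg(x^-,y^-)\in F_1$ and $\sg(x^+,y^+)\in F_2$ for all distinct variables $x,y$. If $\Gamma$ is glued, every assignment is generic. Otherwise (B1)--(B3) make an assignment generic without increasing its cost in $\I$. They do not increase its cost in $\I'$ either: they preserve equalities on rigid sides, while cross atoms and atoms on loose sides are strict inequalities.

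It remains to show that a generic assignment violates no atom of $r(x,y)$ if $r(x,y)$ holds, and exactly one otherwise. If $r\subseteq\{\R p,\R m\}$, then $\alpha_r\ne\emptyset$, because $r=\{\R m\}$ makes $\Gamma$ glued. So $r$ has a single atom, which is equivalent to it. The converse relations are symmetric.

Let $r$ be central, and let $b$ be the basic relation between $x$ and $y$. By (H1), every cross atom allows the sign $>$. If $b$ is a cell, the cross atoms therefore hold. Moreover $b\in F$, so by (S1) one side atom fails if $b\notin r$ and none fails otherwise.

Now let $b\in\{\R p,\R m\}$; the case $b\in\{\R{pi},\R{mi}\}$ is symmetric. Any cross atom on $y^+,x^-$ holds, and the side atom behaves as it does for $\R o$. If $\R o\notin r$, then $b\notin r$ and $\alpha_r=\emptyset$ by (H1), so only the side atom fails. If $\R o\in r$, then no side atom fails, and a cross atom on $x^+,y^-$ fails exactly when $b\notin r$.
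\end{proof}

\subsection{Proper Languages}\label{sec:proper}

Let $\Gamma\subseteq\HH$ be proper. For the hardness proofs we pass to a language $\Delta$ on $\Q^2$. It contains the grids $G_r$ of the central relations $r\in\Gamma$. If $\Gamma$ has a remote relation, then $\Delta$ also allows crisp $<_1$ and $<_2$. If $\Gamma$ is glued, then $\Delta$ also contains $=_1$ and $=_2$.

\begin{lemma}\label{lem:plane}
$\mcsp(\Delta)$ reduces to $\mcsp(\Gamma)$ with the minimum cost preserved. If $\Gamma$ is glued, then crisp $\R m$-constraints can be expressed over $\Gamma$.
\end{lemma}
\begin{proof}
We first express the additional relations. A remote relation composed with itself is $\R p$ or $\R{pi}$. Since $\Gamma$ is not contained in the mirror image $[\R{p,m,o,d,s}\Rightarrow\R p]$ of $\mathcal S_{\R p}$, some $r\in\Gamma$ omits $\R p$ and contains one of $\R m,\R o,\R d,\R s$. The constraints $r(z,x)$ and $\R p(z,y)$ imply $x^-\le z^+<y^-$. Conversely, if $x^-<y^-$, they can be satisfied with $z^+$ equal to or just above $x^-$. This defines $x^-<y^-$, and the mirrored argument defines $x^+<y^+$.

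If $\Gamma$ is glued, it has relations $r,r'$ containing $\R m$ with $\R p\notin r$ and $\R o\notin r'$. By (H1), $r'$ is remote, so $r\cap r'=\{\R m\}$. A crisp $\R m(z,x)$ and a soft $r'(z,y)$ give a soft $x^-=y^-$ or a soft $x^-\le y^-$. Two opposite soft $\le$-constraints have the same cost as one soft equality. Side 2 is symmetric.

Now replace each $G_r$ by $r$ and each additional relation by its gadget. By (H1), the map $x\mapsto(x^-,x^+)$ does not increase cost. Conversely, translate an assignment in $\Q^2$ so that all first coordinates are negative and all second coordinates positive. It then consists of intervals with pairwise intersecting interiors, on which $r$ and $G_r$ agree.
\end{proof}

An assignment in $\Q^2$ is \emph{normal} if, on each loose side $i$, $x_i=y_i$ implies $x=y$. By (B2), every instance over $\Delta$ has a normal optimal assignment. A set $G$ of cells is \emph{enforceable} if there is a crisp gadget over $\Delta$, with primary variables $x,y$, such that every pair in $G$ extends to a solution and every normal solution has $(x,y)\in G$. Enforceable relations are closed under converse, intersection and composition. We may use them as crisp constraints in a reduction, provided that the backward direction starts from a normal assignment.

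\begin{lemma}[Independent sides]\label{lem:sides}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] If side $i$ is rigid, then $=_i$ and the $i$th projections of the grids in $\Delta$ can be used as soft constraints on coordinate $i$. The $i$th projection of any enforceable relation is enforceable on coordinate $i$.
\item[(b)] If side $i$ is loose, then $<_i$ is enforceable.
\item[(c)] If side $i$ is rigid, then $<_i$ or $\ne_i$ is enforceable. In particular, $<_i$ is enforceable if $\le_i$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
By mirror symmetry, it suffices to prove each part for one side.

(a) Let $i=1$. If $\Gamma$ is glued, then $=_1$ is in $\Delta$. Otherwise there are $r,r'\in\Gamma$ containing $\R s$ with $\R o\notin r$ and $\R d\notin r'$. By (H2), $\pi_1(G_r)$ is $=$ or $\ge$, and $\pi_1(G_{r'})$ is $=$ or $\le$. Thus $G=G_r\cap G_{r'}$ contains $\R s$ and implies $=_1$, so $G\circ G^{-1}$ is $=_1$. Composing a relation on both ends with crisp $=_1$ gives its first projection, whether the middle constraint is soft or crisp. Applying this to $G_r$, twice in opposite directions if necessary, gives a soft $=_1$.

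For (b) and (c) we may assume that all relations of $\Gamma$ are central, since otherwise $\Delta$ provides $<_1$ and $<_2$. Fix $r_0\in\Gamma$ that omits $\equiv$.

(b) Let side 2 be loose. Then a relation containing $\R{fi}$ contains $\R o$ or $\R{di}$. Using this and (H1), $\Gamma\not\subseteq\mathcal S_{\R o}$ gives $r\in\Gamma$ containing $\R{di}$ but not $\R o$. Likewise, $\Gamma\not\subseteq\mathcal S_{\R{di}}$ gives $r'\in\Gamma$ containing $\R o$ but not $\R{di}$. By (H2), both $G_r^{-1}$ and $G_{r'}$ imply $\le_2$. They contain $(>,<)$ and $(<,<)$, respectively, so $G=G_r^{-1}\circ G_{r'}$ contains $<_2$ and implies $\le_2$.

By looseness, after taking a converse, $G_{r_0}$ contains a cell $(\sigma,<)$. Consider the gadget $(G\cap G_{r_0})(x,z)\wedge G(z,y)$. It can be satisfied whenever $x_2<y_2$. In a normal solution $x\ne z$, so $x_2<z_2\le y_2$.

(c) Let side 1 be rigid. By (a), it suffices to enforce a nonempty relation disjoint from $=_1$.

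Suppose side 2 is loose. Use $\Gamma\not\subseteq\A_3$ if $\Gamma\subseteq[\R f\Rightarrow\R d]$, and $\Gamma\not\subseteq\A_4$ if $\Gamma\subseteq[\R f\Rightarrow\R{oi}]$. Either way, with (H1), some $r\in\Gamma$ contains $\R o$ or $\R d$ but not $\R s$. Then $G_r\cap{<_2}$ works, by (b).

Suppose side 2 is rigid. Since $\Gamma\not\subseteq\mathcal E^*$, some $r\in\Gamma$ contains $\R f$ but not $\equiv$, or contains $\R o$ or $\R d$ but not $\R s$. In the first case $G_r\cap{=_2}$ works. In the second case $G_r\cap{<_2}$ works if $<_2$ is enforceable, so assume it is not. If $G_{r_0}$ is disjoint from $=_1$, we are done. Otherwise the second projection of $G_{r_0}\cap{=_1}$ omits $=$, so it must be $\ne$. Now $G_r\cap{\ne_2}$ is nonempty and enforceable. It could meet $=_1$ only in $\R{si}$, and projecting that intersection would enforce $>_2$. Hence it is disjoint from $=_1$.
\end{proof}

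\section{FPT Algorithms}\label{sec:fpt}

\subsection{Algorithm for Two-Level Languages}

Numbers $t_1<\dots<t_q$ divide $\Q$ into \emph{slots} $g_0<t_1<g_1<\dots<t_q<g_q$, namely the \emph{singletons} $t_j$ and the open \emph{gaps} $g_j$. For a point relation $\rho$, let $\widehat\rho$ contain the pairs $(a,b)$ of slots such that $\sg(a,b)\in\rho$ or $a=b$ is a gap.

We use two trees on the slots. The \emph{path} joins consecutive slots. The \emph{comb} is the path $g_0g_1\cdots g_q$ with each $t_j$ attached to $g_j$ as a leaf. The \emph{median} of three vertices of a tree is the vertex common to the three paths between them.

\begin{lemma}\label{lem:median}
The relation $\widehat\rho$ is closed under coordinatewise medians in the path unless $\rho$ is $\ne$, and in the comb unless $\rho$ is $\le$ or $\ge$.
\end{lemma}
\begin{proof}
The cases $\Sigma$ and $=$ are trivial, and converses are symmetric. Take $(a_j,b_j)\in\widehat\rho$ for $j=1,2,3$. The path medians $a,b$ are the middle slots of the two triples. They are monotone in their arguments, which settles $\le$. For $<$ we must also exclude that $a=b$ is a singleton $t$. In that case two of the $a_j$ are at least $t$ and two of the $b_j$ are at most $t$. So $a_j=b_j=t$ for some $j$, a contradiction.

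The comb median is the middle slot, unless that is a singleton occurring only once in the triple; then it is the next gap. For $\ne$, if both comb medians were the singleton $t$, then again $a_j=b_j=t$ for some $j$. For $<$, start from the path medians. If $a=b$ is a gap, nothing moves. If $a<b$, moving a singleton to the next gap keeps the weak order and can create equality only at a gap.
\end{proof}

\begin{theorem}\label{thm:algo}
Let $\Lambda$ be a coherent two-level language in which neither the outer nor the inner relations have a conflict. Then $\mcsp(\Lambda)$ is in FPT.
\end{theorem}
\begin{proof}
After negating second coordinates if necessary, $O\subseteq I$ holds whenever $I\ne\emptyset$. We add the constraints one at a time and maintain an assignment of cost at most $k$. So we may assume that an assignment $\gamma$ of cost $k+1$ is given. The variables of the constraints it violates are the \emph{terminals}. Costs depend only on the order within each coordinate. We therefore branch over all placements of the terminals in $\{1,\dots,2k+2\}^2$ and seek an extension of cost at most $k$.

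\smallskip\noindent\textbf{The tree.}
The first coordinates of the terminals define \emph{outer slots}. For each outer singleton $t$, the terminals with first coordinate $t$ define \emph{inner slots} through their second coordinates. Let $T_0$ be the comb on the outer slots if $\ne$ is an outer relation, and the path otherwise. Let $T_t$ be the comb on the inner slots at $t$ if $\ne$ is an inner relation, and the path otherwise.

Form a tree $T$ from $T_0$ by replacing each singleton $t$ with $T_t$. The edge from $t$ to the next outer gap is attached to the last gap of $T_t$. If $T_0$ is a path, the edge from $t$ to the previous outer gap is attached to the first gap of $T_t$. The $O(k)$ vertices of $T$ stand for \emph{regions} that partition $\Q^2$: an outer gap $g$ for $g\times\Q$, and an inner slot $a$ at $t$ for $\{t\}\times a$.

Let $c:T\to T_0$ contract every $T_t$, and let $c_t:T\to T_t$ contract all edges outside $T_t$. Consider $r=(O,I)\in\Lambda$ with outer relation $P$. Put $J=I$ if $I\ne\emptyset$, and $J=\Sigma$ otherwise. Define
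\[
\widehat r=\bigl\{(a,b): (c(a),c(b))\in\widehat P\text{ and }(c_t(a),c_t(b))\in\widehat J\text{ for all }t\bigr\}.
\]
Edge contractions commute with medians, so $\widehat r$ is closed under medians by Lemma~\ref{lem:median}. The \emph{region instance} replaces each $r$ by $\widehat r$ and fixes each terminal to its own region. We claim that it has the same minimum cost as the extension problem.

\smallskip\noindent\textbf{Forward direction.}
Let $(x,y)\in r$ have regions $a,b$. Clearly $(c(a),c(b))\in\widehat P$. Fix $t$, and assume $I\ne\emptyset$, as otherwise there is nothing more to check. If $c(a)=c(b)=t$, then $(a,b)\in\widehat I$. If $c(a)=c(b)\ne t$, then $c_t(a)=c_t(b)$ is a gap.

Otherwise, by symmetry, $c(a)<c(b)$, so ${<}\in O\subseteq I$. At least one of $c_t(a),c_t(b)$ is a gap, so they are allowed to be equal. If $T_0$ is a path, then $c_t(a)\le c_t(b)$ and we are done. If $T_0$ is a comb, then $P$ contains $<$ and $=$ but is not $\le$. Hence $O=\{<,>\}\subseteq I$, and both orders are allowed. Thus $(a,b)\in\widehat r$.

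\smallskip\noindent\textbf{Backward direction.}
Given a region assignment, place each variable in its region as follows. In a region $g\times\Q$, order both coordinates as $\gamma$ does. In a region $\{t\}\times g$ with $g$ a gap, order the second coordinates by the lexicographic order of the $\gamma$-values, keeping ties. The other regions are single points.

Consider a constraint $r(x,y)$ with regions $(a,b)\in\widehat r$. If $c(a)\ne c(b)$, then it holds because $\sg(c(a),c(b))\in O$. If $a=b$ is an outer gap, then $x,y$ are not terminals. So $\gamma$ satisfies the constraint, and the new assignment does too. If $c(a)=c(b)$ is a singleton, then $I\ne\emptyset$ and $(a,b)\in\widehat I$. The constraint then holds, except possibly when $a=b$ is an inner gap. In that case $\gamma$ again satisfies the constraint. Since $O\subseteq I$, the lexicographic sign of $(\gamma(x),\gamma(y))$ lies in $I$, as required.

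\smallskip\noindent\textbf{Solving the region instance.}
Encode a vertex of $T$ by one bit per edge, recording on which side of the edge it lies. This encoding is injective and turns medians into majorities. So the encodings of $V(T)$, of each $\widehat r$, and of equality on $V(T)$ are bijunctive.

Give each variable a block of bits, restricted to $V(T)$ by crisp clauses, and fix the blocks of terminals. For each constraint $\widehat r(x,y)$, add a fresh block $x'$, crisp 1- and 2-clauses for $\widehat r(x',y)$, and one soft constraint stating that $x$ and $x'$ encode the same vertex. By the forward direction, every value of $y$ permits some value of $x'$. Hence the minimum cost is preserved.

The soft relation has arity $O(k)$, and its Gaifman graph is complete. Indeed, two bits for the same edge must agree, and for two distinct edges of a tree one combination of sides is empty. Theorem~\ref{thm:boolean} now applies.
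\end{proof}

\subsection{Algorithm for Separable Languages}

\begin{proof}[Proof of Lemma~\ref{lem:hornfpt}]
We solve the point instance $\I'$ of Lemma~\ref{lem:atoms}. If it has no conflict, we use Theorem~\ref{thm:point}. Otherwise, by (S3), $\Gamma$ is not glued, and all constraints between the two sides are strict inequalities. Up to converses, one side $U$ uses only $<,\le,=$, and the other side $W$ uses only $<,=,\ne$.

Let the endpoints take values in $\Q^2$. Interpret constraints within $W$ in the lexicographic order, and all other constraints on first coordinates. The former are the two-level relations $(\rho\setminus\{=\},\rho)$, and the latter have inner relation $\emptyset$ or $\Sigma$. This language is coherent, no outer relation is $\ne$, and no inner relation is $\le$ or $\ge$. So Theorem~\ref{thm:algo} applies.

The minimum cost is unchanged. In one direction, send $t$ to $(t,0)$. In the other, set the second coordinates on $U$ to zero, which affects no constraint, and replace all values by their lexicographic ranks.
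\end{proof}

\section{W[1]-hard Problems}\label{sec:hard}

Besides Theorem~\ref{thm:point}, we use two W[1]-hard problems~\cite{Cygan}. \textsc{Hitting Set} asks for at most $k$ elements that meet every set of a given family of nonempty sets. In \textsc{Multicolored Biclique} we are given a bipartite graph with edge set $E$ and sides $A_1\uplus\dots\uplus A_k$ and $B_1\uplus\dots\uplus B_k$. The task is to find a biclique with one vertex in each class.

\subsection{Two-Level Languages}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Suppose $\Lambda$ is flat. Replacing each $(O,I)$ by $O\cup(I\cap\{=\})$ preserves the minimum cost. In one direction use $t\mapsto(t,0)$. In the other, take the lexicographic rank of $x_1$, $(x_1,x_2)$ or $(x_1,-x_2)$ under (F1), (F2) or (F3), respectively. Theorems~\ref{thm:point} and~\ref{thm:algo} now settle all flat languages and all tame languages. Assume from now on that $\Lambda$ is neither.

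Since (F2) and (F3) fail, $\Lambda$ has a relation with ${<}\in I$ and ${<}\notin O$, and one with ${<}\in I$ and ${>}\notin O$. Their intersection, composed with its converse, is $=_1$. Composing on both ends with crisp $=_1$ gives every outer relation as a soft constraint. The first of the two relations has outer relation $=$ or $\ge$, so we also get a soft $=_1$.

A conflict among the outer relations now gives hardness by Theorem~\ref{thm:point}. So does a conflict among the inner relations, after joining all variables by crisp $=_1$. We may thus assume that $\Lambda$ is not coherent. Taking converses if necessary, we find $r=(O,I)$ and $r'=(O',I')$ in $\Lambda$ with
\[
\emptyset\ne I,I'\subseteq\{<,=\},\qquad {>}\in O,\qquad {<}\in O'.
\]
Since (F1) fails, some inner relation is $<$ or $\ne$. If some inner relation is $<$ or $\le$, intersections give the crisp relation $q=(\emptyset,<)$. Otherwise $I=I'=\{=\}$, and we have the crisp relation $q=(\emptyset,\ne)$.

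We reduce from \textsc{Hitting Set}. Introduce a variable $z$ and, for each element $e$, a variable $a_e$ with a soft constraint $a_e=_1z$. For each set $\{e_1,\dots,e_m\}$ add fresh variables $w_0,u_1,w_1,\dots,u_m,w_m$ and, for all $j$, the crisp constraints
\[
w_j=_1z,\qquad u_j=_1a_{e_j},\qquad r(w_{j-1},u_j),\qquad r'(u_j,w_j),\qquad q(w_m,w_0).
\]

\noindent\textbf{Forward direction.}
Given a hitting set, let $z$ have first coordinate $0$. Give $a_e$ first coordinate $-1$ if $e$ is chosen, and $0$ otherwise. For a chosen $e_j$, the constraints $r$ and $r'$ at $u_j$ hold regardless of second coordinates. The remaining conditions on second coordinates form disjoint paths of point relations, so they are satisfiable.

\smallskip\noindent\textbf{Backward direction.}
Suppose the soft constraints of $e_1,\dots,e_m$ all hold. Then second coordinates are nondecreasing from $w_0$ to $w_m$, and they are constant if $q=(\emptyset,\ne)$. This contradicts $q(w_m,w_0)$. Hence the violated soft constraints form a hitting set.
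\end{proof}

\subsection{Selection Gadgets}

For the rest of the section, $\Gamma\subseteq\HH$ is proper and $\Delta$ is as in Section~\ref{sec:proper}. Consider a biclique instance. By repeatedly deleting vertices, we may assume that every vertex has a neighbour in each class on the other side, and that no class is empty. Let $E_{hj}$ be the set of edges between $A_h$ and $B_j$. An \emph{$A$-selection} consists of one edge from each $E_{hj}$ and touches exactly one vertex of each $A_h$. Define \emph{$B$-selections} symmetrically. The edge sets of multicolored bicliques are exactly the sets that are both.

Call a point relation $\theta$ \emph{usable} on side $i$ if one of the following holds:
\begin{itemize}
\item $\theta$ is $=$;
\item $\theta$ is $\le$ or $\ge$, and $<_i$ is enforceable;
\item $\theta$ is $\ne$, side $i$ is rigid, and $\ne_i$ is enforceable.
\end{itemize}
Put $\theta^\circ=\theta$ in the first case, and $\theta^\circ=\theta\setminus\{=\}$ otherwise.

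\begin{lemma}[Selectors]\label{lem:selector}
Let $\theta$ be usable on side $i$. In polynomial time one can construct a number $\beta=O(k^4)$ and a gadget constraining only coordinate $i$, with variables including $x_e,y_e$ for $e\in E$, such that:
\begin{enumerate}
\item for every $A$-selection $Z$, some assignment of cost $\beta$ makes $(x_e,y_e)$ violate $\theta$ for $e\in Z$ and satisfy $\theta^\circ$ for $e\notin Z$;
\item every normal assignment satisfying the crisp constraints has cost at least $\beta$, and if its cost is at most $\beta+k^2$, then the edges $e$ for which $(x_e,y_e)$ violates $\theta$ include an $A$-selection.
\end{enumerate}
The same holds for $B$-selections.
\end{lemma}
\begin{proof}
We use the acyclic digraph $D$ from the paired cut reduction of~\cite{DJOOPS}. For each $h$, it has a chain of blocks from $s$ to $t$, with one block for each $a\in A_h$. This block consists of $k$ parallel paths, the $j$th of which has one arc for each edge from $a$ to $B_j$. Thus the arcs are the elements of $E$, and each $E_{hj}$ forms an $st$-path. An $st$-cut must cut all $k$ paths of some block in each chain, so it contains an $A$-selection. Conversely, each $A$-selection $Z$ is the set of arcs leaving a vertex set $S$ that no arc enters, with $s\in S$ and $t\notin S$.

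The vertices of $D$ become variables. All constraints below concern coordinate $i$.

\emph{Case 1: $\theta$ is not $\ne$, and $<_i$ is enforceable.} By exchanging $x_e$ and $y_e$, assume that $\theta$ is $=$ or $\le$. Add crisp constraints $t<s$, and $u<x_e$ and $y_e<v$ for each arc $e=(u,v)$. Put $\beta=0$. An $st$-path whose arcs all satisfy $\theta$ would imply $s<t$, which proves (2). For (1), place the vertices outside $S$ before those in $S$, with each part in topological order. An arc outside $Z$ has $u<v$, which leaves room to satisfy $\theta^\circ$. An arc in $Z$ has $y_e<v<u<x_e$.

\emph{Case 2: $\theta$ is $=$, and $<_i$ is not enforceable.} By Lemma~\ref{lem:sides}, $=_i$ and $\ne_i$ are enforceable. Add crisp constraints $s\ne t$, and $x_e=u$ and $y_e=v$ for each arc $e=(u,v)$. Put $\beta=0$. The violating arcs form an $st$-cut, which proves (2). For (1), assign $0$ to $S$ and $1$ to the other vertices.

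\emph{Case 3: $\theta$ is $\ne$.} Add a second variable $v'$ for each vertex $v$, with crisp constraints $v\ne v'$, $s'=t$ and $t'=s$. For each arc $e=(u,v)$, add $k^2+1$ copies of each of the soft constraints $u=v$ and $u'=v'$. Add also the crisp constraints $x_e=u$ and $y_e=v'$. Put $\beta=2k^2(k^2+1)$.

In both copies of $D$, each path $E_{hj}$ has an arc with unequal ends. So the cost is at least $\beta$. If it is at most $\beta+k^2$, each path has exactly one such arc. Then every variable takes the value of $s$ or of $t$, and $v'$ takes the value opposite to $v$. Hence $x_e=y_e$ holds exactly when $u\ne v$, and these arcs form an $st$-cut. This proves (2). For (1), assign $0$ to $S$ and $1$ to the other vertices, and put $v'=1-v$.
\end{proof}

\subsection{Intractable ORD-Horn Fragments}

We treat three ways in which a relation can couple the two sides.

\begin{lemma}[Conjunctions]\label{lem:and}
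Let $\theta_i$ be usable on side $i$ for $i=1,2$. Suppose that a set of $\Delta$-constraints on $x,y$ has cost $0$ on $\theta_1^\circ\times\theta_2^\circ$, cost at most $1$ when both $\theta_1$ and $\theta_2$ are violated, and positive cost on every normal pair outside $\theta_1\times\theta_2$. Then $\mcsp(\Delta)$ is W[1]-hard.
\end{lemma}
\begin{proof}
Take an $A$-selector for $\theta_1$ on side 1 and a $B$-selector for $\theta_2$ on side 2, sharing only the variables $x_e,y_e$. Let their numbers be $\beta_1,\beta_2$. Put the given constraints on every pair $(x_e,y_e)$, and set the budget to $\beta_1+\beta_2+k^2$.

Given a biclique, use part 1 of Lemma~\ref{lem:selector} in each coordinate. Only the $k^2$ pairs of the biclique have positive cost, and each costs at most $1$. Conversely, in a normal assignment within budget, at most $k^2$ pairs have positive cost. By part 2, these include an $A$-selection and a $B$-selection. Both have size $k^2$, so they coincide.
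\end{proof}

\begin{lemma}[Disjunctions]\label{lem:or}
Suppose both sides are rigid and $\Delta$ contains $G=(\rho\times\Sigma)\setminus\{\equiv\}$ with $\rho\supseteq\{<,=\}$. Then $\mcsp(\Delta)$ is W[1]-hard.
\end{lemma}
\begin{proof}
Projecting $G\cap{=_1}$ enforces $\ne_2$. Take an $A$-selector for $\ne$ on side 2. For each $b\in\bigcup_jB_j$, add variables $u_b,v_b$ and a soft constraint $u_b=_1v_b$. For each edge $e=ab$, add crisp constraints $x_e=_1u_b$, $y_e=_1v_b$ and $G(x_e,y_e)$. The budget is $\beta+k$.

Given a biclique, select its edges. Put $u_b<_1v_b$ for its $k$ vertices $b$, and $u_b=_1v_b$ for the others. Every pair $(x_e,y_e)$ then lies in $G$. Conversely, a normal assignment within budget has an $A$-selection $Z$ with $x_e=_2y_e$ for all $e\in Z$. Since $G$ omits $\equiv$, the soft constraint of every vertex $b$ touched by $Z$ is violated. There are at most $k$ such vertices, so $Z$ is also a $B$-selection.
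\end{proof}

A grid $G_r$ is \emph{conditional} if side 1 is rigid, $I_r\ne\emptyset$, and some strict sign in $\pi_2(G_r)$ is missing from $I_r$. We also call it conditional if the same holds with the two coordinates exchanged.

\begin{lemma}[Implications]\label{lem:if}
If some $r\in\Gamma$ has a conditional grid, then \textsc{Hitting Set} reduces to $\mcsp(\Delta)$ with the optimum preserved.
\end{lemma}
\begin{proof}
By symmetry, assume that side 1 is rigid, $\emptyset\ne I_r\subseteq\{<,=\}$, and $(\sigma,>)\in G_r$ for some $\sigma$. For each element $e$, add a soft constraint $a_e=_1b_e$ on fresh variables. For each set $\{e_1,\dots,e_m\}$, add fresh variables $u_j,v_j$ and crisp constraints $u_j=_1a_{e_j}$, $v_j=_1b_{e_j}$ and $G_r(u_j,v_j)$.

If $<_2$ is enforceable, add crisp links $v_j<_2u_{j+1}$ for $j<m$, and $v_m<_2u_1$. Otherwise, by Lemma~\ref{lem:sides}, side 2 is rigid and $\ne_2$ is enforceable. Moreover $I_r=\{=\}$, because $I_r$ is the second projection of $G_r\cap{=_1}$. In this case add crisp links $v_j=_2u_{j+1}$ for $j<m$, and $v_m\ne_2u_1$.

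If the soft constraints of $e_1,\dots,e_m$ all hold, then each pair $(u_j,v_j)$ satisfies $I_r$ in the second coordinate. This contradicts the links. So the violated soft constraints form a hitting set.

Conversely, given a hitting set, let the first coordinates of $a_e,b_e$ have sign $\sigma$ for chosen $e$, and be equal otherwise. On second coordinates, require $u_j>v_j$ for chosen $e_j$, and a sign in $I_r$ for the others. With strict links, each cycle has strict steps in both directions, so it is satisfiable. With equality links, the values from $u_1$ to $v_m$ are nonincreasing and decrease at least once, so $v_m\ne_2u_1$ holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hornhard}]
By Lemma~\ref{lem:plane}, hardness for $\Delta$ implies hardness for $\Gamma$. By Lemma~\ref{lem:if}, we may assume that no grid is conditional. We may also assume that no grid equals $\{\equiv\}$, since Lemma~\ref{lem:and} applies to that grid with both $\theta_i$ equal to $=$.

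For a central $r\in\Gamma$, write $G=G_r$ and $\rho_i=\pi_i(G)\cap F_i$. The sets $\rho_i$ are nonempty: $G$ has a cell other than $\equiv$, and a tie on a loose side in such a cell implies a cell without ties. By (H2), and because $G$ is not conditional,
\begin{equation}\label{eq:product}
(\rho_1\times\rho_2)\setminus\{\equiv\}\ \subseteq\ G\cap F\ \subseteq\ \rho_1\times\rho_2 .
\end{equation}

\emph{(S1) fails for $r$, with $\rho_1\ne F_1$ and $\rho_2\ne F_2$.} Let $\theta_i=\rho_i$ if $\rho_i$ is $\ne$, and $\theta_i=\rho_i\cup\{=\}$ otherwise. The first case occurs only on a rigid side. By Lemma~\ref{lem:sides}, both $\theta_i$ are usable. They are not both $=$, since $G\ne\{\equiv\}$. Hence $\theta_1^\circ\times\theta_2^\circ\subseteq G\subseteq\theta_1\times\theta_2$, and Lemma~\ref{lem:and} applies to the single constraint $G(x,y)$.

\emph{(S1) fails for $r$, with, say, $\rho_2=F_2$.} By~\eqref{eq:product}, the cell $\equiv$ lies in $\rho_1\times\rho_2$ but not in $G$. So both sides are rigid and $G=(\rho_1\times\Sigma)\setminus\{\equiv\}$. Since ${=}\in\pi_2(G)$, the set $\rho_1$ contains a strict sign. Lemma~\ref{lem:or} applies to $G$ or $G^{-1}$.

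\emph{(S1) holds, and (S2) fails for $r$.} Here $G$ contains $\equiv$, so $N_i\subseteq\rho_i$ on rigid sides. By~\eqref{eq:product}, some loose side has $\rho_i\ne F_i$. By symmetry, side 2 is loose and $\rho_2=\{<\}$. Then $\rho_1=F_1$ by (S1). Thus $G$ contains $(<,<)$, $(>,<)$ and $\equiv$, and it implies $\le_2$. The two constraints $G(x,y)$ and $G(y,x)$ cost $0$ if $x=y$, and cost $1$ if both coordinates differ. A normal pair satisfying both has $x_2=y_2$, and hence $x=y$. Lemma~\ref{lem:and} applies with both $\theta_i$ equal to $=$.

\emph{Only (S3) fails.} Suppose $\Gamma$ is not glued. Then the conflict is on a rigid side $i$. By~\eqref{eq:product}, the conflicting atoms are $i$th projections of grids. Lemma~\ref{lem:sides}(a) and Theorem~\ref{thm:point} give hardness.

If $\Gamma$ is glued, we work with intervals and represent each point by the left endpoint of a variable. Crisp $\R m$-constraints can equate any two endpoints of different variables, using an auxiliary interval when they are on the same side. To simulate an atom of $r$ on two points, add a soft $r(x,y)$ on fresh variables and equate the two endpoints of the atom with these points. As shown in the proof of Lemma~\ref{lem:atoms}, $r$ implies the atom. Conversely, move the free left endpoints of $x,y$ far to the left and their free right endpoints far to the right. For a side atom, the resulting basic relation is a cell. For a cross atom on $x^+,y^-$, it is $\R p$, $\R m$ or $\R o$. In both cases $r$ holds if the atom does. So all atoms are available as soft point constraints, and Theorem~\ref{thm:point} applies.
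\end{proof}

\section{Approximation}\label{sec:approx}

A \emph{factor-$c$ fpt-approximation} runs in fpt time and either returns a solution of cost at most $ck$ or correctly reports that the minimum cost exceeds $k$. Let $\mathcal P\subseteq2^{\A}$ contain the relations definable by a conjunction of point constraints on the endpoints, possibly together with $x\not\equiv y$.

\begin{theorem}\label{thm:approx}
$\mcsp(\mathcal P)$ has a constant-factor fpt-approximation. If $\Gamma\subseteq2^{\A}$ contains $\R m$ and $\Gamma\not\subseteq\mathcal P$, then $\mcsp(\Gamma)$ has no constant-factor fpt-approximation unless $\mathrm{FPT}=\mathrm{W}[2]$.
\end{theorem}

The algorithm goes through \textsc{Disjunctive Symmetric Multicut}. Its input is a digraph $D$, an integer $k$ and a family of \emph{clauses}, each consisting of at most $d$ pairs of distinct vertices. An arc set \emph{separates} a pair if deleting it puts the two vertices in different strong components. The task is to find at most $k$ arcs that separate some pair in every clause. We start with a crude form of the standard region-growing argument.

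\begin{lemma}\label{lem:grow}
Given nonnegative arc lengths of total $w$, one can find in polynomial time at most $8w+16w^2$ arcs that separate every pair $(u,v)$ with $\dist(u,v)\ge1$.
\end{lemma}
\begin{proof}
Distances always refer to the original graph. Delete the at most $8w$ arcs of length at least $1/8$. Maintain a vertex partition, initially trivial, such that each strong component of the remaining graph lies in one part.

Suppose $u,v$ are still strongly connected, within a part $W$, and $\dist(u,v)\ge1$. By averaging over $\lambda\in[1/4,3/4]$, some ball $B=\{z\in W:\dist(u,z)\le\lambda\}$ has at most $2w$ arcs to $W\setminus B$. Delete these arcs and split $W$ into $B$ and $W\setminus B$. Take a $uv$-path inside $W$ that existed before this deletion. Its initial segment in $B$ and its final segment outside $B$ each have length at least $1/8$. So every part created spans arcs of total length at least $1/8$, and there are at most $8w$ splits.
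\end{proof}

\begin{theorem}\label{thm:dsm}
\textsc{Disjunctive Symmetric Multicut} has a factor-$d(8d+1)$ approximation running in time $f(k,d)\cdot n^{O(1)}$ for a computable $f$, where $n$ is the input size.
\end{theorem}
\begin{proof}
Suppose $Z$ is a solution with $|Z|\le k$. Let $\varphi$ number the strong components of $D-Z$ in topological order. We maintain an output arc set $Y$, a vertex set $X$ and a set of \emph{active} clauses. Initially $X=Y=\emptyset$ and all clauses are active. A pair is \emph{captured} if every closed walk of $D$ through both its vertices meets $X$. We keep the following invariant: after round $j$, the set $Y$ satisfies all inactive clauses, and every active clause has at least $j$ captured pairs. A round has three steps.

\emph{Step 1.} As in~\cite{ERW}, we first separate the vertices of $X$. Guess the weak order that $\varphi$ induces on $X$. By Theorem~\ref{thm:point} for $\{<,\le,=\}$, find $\psi:V(D)\to\Q$ that induces this order on $X$ and decreases along at most $k$ arcs. Add these arcs to $Y$. Every closed walk of $D-Y$ now lies in the spanning subgraph $D_\psi$ formed by the arcs along which $\psi$ is constant. Deactivate every clause that has a pair with $\psi(u)\ne\psi(v)$.

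\emph{Step 2.} For given arc lengths, write $\dist$ and $\dist_\psi$ for distances in $D$ and $D_\psi$. Define the \emph{value} of a pair $(u,v)$ as
\[
\begin{cases}
\dist_\psi(X,u)+\dist_\psi(u,X)+\dist_\psi(X,v)+\dist_\psi(v,X)&\text{if it is captured,}\\
\dist(u,v)+\dist(v,u)&\text{otherwise.}
\end{cases}
\]
Find nonnegative lengths of total at most $k$ such that the values in each active clause sum to at least $1$. This is a linear program, with shortest paths as a separation oracle.

The indicator vector of $Z$ is feasible. To see this, take a pair $(u,v)$ of an active clause with $\varphi(u)\ne\varphi(v)$. If it is not captured, its value is clearly at least $1$. Suppose it is captured and has value $0$. Then each of $u,v$ lies on a walk from $X$ to $X$ in $D_\psi-Z$. The four ends of these walks have the same $\psi$-value, and hence the same $\varphi$-value. This forces $\varphi(u)=\varphi(v)$, a contradiction.

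\emph{Step 3.} By averaging over radii in $[0,1/(4d))$, find an out-ball around $X$ in $D_\psi$ with at most $4dk$ leaving arcs. Likewise, find an in-ball with at most $4dk$ entering arcs. Add both arc sets to $Y$. A captured pair of value at least $1/d$ now has a vertex that lies on no closed walk through $X$ in $D-Y$. So the pair is separated, and we deactivate its clauses.

Each remaining active clause has an uncaptured pair of value at least $1/d$. Apply Lemma~\ref{lem:grow} to $D$ with the lengths multiplied by $2d$, and add the tails of the resulting $O(d^2k^2)$ arcs to $X$. All these pairs become captured, which establishes the invariant.

After round $d+1$, no clause is active. In the first round $X$ is empty, so we take $\psi$ constant and add nothing to $Y$. Hence $|Y|\le d(8d+1)k$. Since $|X|=O(d^3k^2)$, the number of guesses depends only on $k$ and $d$. We abandon a branch if Step 1 or Step 2 fails. Every completed branch returns a valid solution, and the branch that agrees with $\varphi$ is completed.
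\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Given an instance over $\mathcal P$, replace each $r(x,y)$ by a crisp $r(z,y)$ with $z$ fresh. Add four soft $\le$-constraints expressing $z^-=x^-$ and $z^+=x^+$. For every variable, add the crisp condition that its left endpoint is smaller than its right endpoint. All crisp conditions are conjunctions of constraints $u\le v$ and of clauses with at most two disequalities. View the endpoints as vertices and each $u\le v$ as an arc $(u,v)$, giving crisp arcs multiplicity $68k+1$.

An assignment of cost at most $k$ yields a solution with at most $2k$ arcs, since a failed equality violates only one of its two arcs. Theorem~\ref{thm:dsm} with $d=2$ then finds a solution with at most $68k$ arcs. Number the remaining strong components in topological order. This satisfies all crisp conditions and violates at most $68k$ original constraints.

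Now suppose $\R m\in\Gamma\not\subseteq\mathcal P$. Of the eighteen classes, only $\HH$ contains the relation $\R m$. So if $\Gamma\not\subseteq\HH$, the case $k=0$ is NP-hard. Otherwise $\Gamma$ is proper and glued, and $F=\Sigma^2$.

Suppose no grid is conditional. By~\eqref{eq:product}, the grid of each central $r\in\Gamma$ is then a product $\rho_1\times\rho_2$, possibly without $\equiv$. By (H1), $r$ is the conjunction of $x^-\rho_1\,y^-$, $x^+\rho_2\,y^+$, its cross atoms, and possibly $x\not\equiv y$. Remote relations are also in $\mathcal P$, so $\Gamma\subseteq\mathcal P$, a contradiction.

Hence Lemmas~\ref{lem:if} and~\ref{lem:plane} give a reduction from \textsc{Hitting Set} that preserves the optimum. Against a factor-$c$ algorithm, we use $ck+1$ copies of each crisp constraint. Approximating \textsc{Hitting Set} within any constant factor is W[2]-hard~\cite{LRSW}.
\end{proof}

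\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} settles the FPT versus W[1]-hard question for all binary interval constraints. The approximation picture is not complete, because the lower bound in Theorem~\ref{thm:approx} assumes $\R m\in\Gamma$. A small case that we could not resolve is the language with the two relations $x^-<y^-$ and $(x^+<y^+\vee x\equiv y)$. It is proper and fails (S2), so it is W[1]-hard. It is not contained in $\mathcal P$ and has no conditional grid, so neither argument of Section~\ref{sec:approx} applies. We have also not tried to optimize the factor $68$.

Beyond binary relations lie the languages that are first-order definable over $\A$. Classifying them would require a dichotomy for the underlying satisfiability problems, which to our knowledge is not available; see the discussion in~\cite{OPW}.

\end{document}
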